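\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,ytableau}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\iR}{\mathcal{R}^+_{\mathsf{inv}}}
\newcommand{\ep}{\epsilon}
\newcommand{\lt}{\mathsf{left}}
\newcommand{\rt}{\mathsf{right}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\clan}{\mathsf{clan}}
\newcommand{\sh}{\mathsf{shape}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\PH}{P_{\mathsf{H}}}
\newcommand{\QH}{Q_{\mathsf{H}}}
\newcommand{\tab}[1]{{\small\begin{ytableau}#1\end{ytableau}}}
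\ytableausetup{boxsize=0.68cm,aligntableaux=center}

\begin{document}
\title{Orthogonal Hecke insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define an insertion algorithm whose recording tableaux are all of the set-valued shifted tableaux, including those with primes on the main diagonal. Its input is a word together with a sequence of signs, on which the word acts through the $0$-Hecke monoid. The algorithm is bijective and preserves descents. On reduced inputs it is Marberg's orthogonal Edelman--Greene insertion of primed involution words, and on inputs without minus signs it is the shifted Hecke insertion of Patrias and Pylyavskyy. This solves a problem posed by Marberg. The insertion tableau is constant on the words of any vexillary involution, which makes it possible to expand products of $K$-theoretic Schur $Q$-functions bijectively.
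\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The main theorem of \cite{M} is a bijection from primed involution words to pairs of shifted tableaux, in which the recording tableau may have primes on its diagonal. We extend this bijection to $K$-theory. We first state the results, and then describe the problem that they address and the earlier work on it.

\subsection{Outline}

Write $I_\ZZ$ for the set of finitely supported involutions of $\ZZ$, and let $s_i=(i,i+1)$. A \emph{clan} is an element $z\in I_\ZZ$ with a sign $+$ or $-$ attached to each fixed point, only finitely many of the signs being $-$. We regard $z$ itself as the clan whose signs are all $+$. A \emph{sign sequence} $\ep=(\ep_i)_{i\in\ZZ}$ is a clan whose involution is the identity.

For a clan $\gamma$ with involution $z$ and an integer $i$, define the clan $\gamma*i$ as follows.
\begin{itemize}
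\item If $i$ and $i+1$ are fixed points with equal signs, join them into a $2$-cycle.
\item If they are fixed points with opposite signs, or if $z(i)>z(i+1)$, do nothing.
\item Otherwise conjugate by $s_i$, letting each fixed point carry its sign with it.
\end{itemize}
A word $a=a_1\cdots a_n$ in the alphabet $\ZZ$ acts one letter at a time, from left to right. A \emph{signed word} is a pair $(\ep,a)$ consisting of a sign sequence and a word. The domain of our algorithm is
\[
\cH(\gamma):=\{(\ep,a):\ep*a=\gamma\}.
\]
For $z\in I_\ZZ$, the shortest elements of $\cH(z)$ are in bijection with the set $\iR(z)$ of primed involution words: one primes each letter that joins two minus signs.

A \emph{signed tableau} is a pair $P=(\ep,T)$, where $\ep$ is a sign sequence and $T$ is an increasing shifted tableau with integer entries, such that
\begin{equation}\label{adm}
\ep_{d+1}=+\quad\text{for every entry $d$ on the main diagonal of $T$.}
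\end{equation}
Its clan is $\clan(P):=\ep*\row(T)$, where $\row(T)$ is the row reading word. When $(\ep,\row(T))$ corresponds to a primed involution word, \eqref{adm} says that no diagonal entry is primed.

In Section~\ref{main-sect} we define a map $(\ep,a)\mapsto(\PH(\ep,a),\QH(\ep,a))$, called \emph{orthogonal Hecke insertion}.

\begin{theorem}[See Theorems~\ref{std-thm} and \ref{ss-thm} and Propositions~\ref{eg-prop} and \ref{pp-prop}]\label{intro1}
Let $\gamma$ be any clan.
\begin{enumerate}
\item[(a)] Orthogonal Hecke insertion is a descent-preserving bijection from $\cH(\gamma)$ to the set of pairs $(P,Q)$, where $P$ is a signed tableau with clan $\gamma$ and $Q$ is a standard set-valued shifted tableau of the same shape, with primes allowed in every box.
\item[(b)] It induces a weight-preserving bijection from weakly increasing (respectively, strictly decreasing) factorizations of elements of $\cH(\gamma)$ to the pairs $(P,Q)$ in which $Q$ is instead a semistandard weak set-valued (respectively, set-valued) shifted tableau.
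\item[(c)] On $\iR(z)\subseteq\cH(z)$ it is the orthogonal Edelman--Greene insertion of \cite{M}. On signed words without minus signs it is the shifted Hecke insertion of \cite{PP}.
\end{enumerate}
\end{theorem}

Taking $\gamma=z$ and keeping only the shortest words gives \cite[Thm.~1.1]{M}.

\begin{example}
The set $\cH(s_1)$ has two kinds of elements. Either $\ep$ has no minus signs and $a=1^k$, or $\ep$ has minus signs exactly at $1$ and $2$ and $a=w1^k$ for a word $w$ in the letters $0$ and $2$. In both cases $k\geq1$, so there are $2^n$ elements of length $n\geq 1$. They all have the same insertion tableau, a single box containing $1$. In the second case, the recording tableau primes the position of each $0$ and of the first $1$; in the first case it has no primes. Each of the $2^n$ standard set-valued tableaux with one box and $n$ labels arises once.
\end{example}

The behavior in this example is shared by all \emph{vexillary} ($2143$-avoiding) involutions.

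\begin{theorem}[See Theorem~\ref{vex-thm}]\label{intro2}
If $z\in I_\ZZ$ is vexillary with involution shape $\lambda$, then $\PH$ is constant on $\cH(z)$, and $\QH$ is a descent-preserving bijection from $\cH(z)$ to the standard set-valued shifted tableaux of shape $\lambda$.
\end{theorem}

After the preliminaries in Section~\ref{prelim-sect}, we give the algorithm and its consequences in Section~\ref{main-sect}. Section~\ref{proof-sect} proves that it is bijective and preserves descents. Section~\ref{other-sect} compares it with other algorithms.

\subsection{Motivation}

Hecke insertion \cite{BKSTY} is the $K$-theoretic form of the Edelman--Greene correspondence. Its shifted version was found by Patrias and Pylyavskyy \cite{PP} and developed in \cite{HKPWZZ,MSp}. The recording tableaux of that version have no diagonal primes, so it is suited to the functions $GP_\lambda$ of Ikeda and Naruse \cite{IN} but not to their functions $GQ_\lambda$. In lowest degree the two families differ only by powers of two. In general the expansion of $GQ_\lambda$ into $GP$-functions involves signs \cite{CM}.

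Marberg \cite[\S1.1]{M} asked for a generalization of shifted Hecke insertion that extends his primed bijection and produces arbitrary set-valued recording tableaux. Finding the domain was part of the problem, and no candidate was available even for vexillary involutions \cite[\S1.2]{M}. Theorem~\ref{intro1} provides the domain and the bijection, with a sign sequence taking over the role of the primes in the input word and the insertion tableau. For vexillary $z$ the stable orthogonal Grothendieck polynomial is a single $GQ$-function \cite[Thm.~4.11]{MP}, and Theorem~\ref{intro2} makes it the generating function of $\cH(z)$.

The application envisioned in \cite{M} was to the products $GQ_\lambda GQ_\mu$. Buch and Ravikumar \cite{BR} had found a Pieri rule, and Lewis and Marberg \cite{LM} have since proved that the $GQ$-functions span a ring. The closest algorithm to ours is the Kra\'skiewicz--Hecke insertion of Arroyo, Hamaker, Hawkes, and Pan \cite{AHHP}, which acts on Hecke words of type C. As those authors explain, it does not directly give an expansion of symmetric functions. It leads to a conjectural rule when one factor has trapezoidal shape, verified for one-row shapes in \cite{A}. Because our algorithm preserves descents, it gives a bijective expansion of every product (Corollary~\ref{prod-cor}).

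Clans are the usual labels for the $\mathsf{GL}_p\times\mathsf{GL}_q$-orbits on the flag variety, and up to a change of signs our action is the usual one \cite{RS,W}. Its reduced words were studied by Burks and Pawlowski \cite{BP}. Signs on fixed points also index the equivariant local systems on orthogonal group orbits, as in the theory of Lusztig and Vogan \cite{LV}. This suggested our definition, although the proofs use no geometry.

Two further hopes in \cite[\S1.2]{M} are not realized here. We do not identify the generating function of $\cH(z)$ with the class of an orbit closure when $z$ is not vexillary. Also, our generating functions are multiplicative for direct sums separated by a fixed point, but not for all direct sums (Example~\ref{prod-ex}).

\section{Preliminaries}\label{prelim-sect}

Section~\ref{clan-sect} collects the properties of clans that we need, Section~\ref{primed-sect} relates them to primed words, and Section~\ref{tab-sect} fixes conventions for tableaux.

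\subsection{Clans}\label{clan-sect}

Let $\equiv$ be the congruence on words generated by $ii\equiv i$, the commutations $ij\equiv ji$ for $|i-j|>1$, and the braid relations $iji\equiv jij$ for $|i-j|=1$.

\begin{lemma}\label{hecke-lem}
If $a\equiv b$ then $\gamma*a=\gamma*b$ for every clan $\gamma$.
\end{lemma}

\begin{proof}
Restrict to a large finite interval, list the fixed points in order, and reverse every second sign. Our rules become the same rules with ``equal'' and ``opposite'' interchanged. These describe the Richardson--Springer action of the $0$-Hecke monoid on $(p,q)$-clans \cite{RS,W}.
\end{proof}

Let $\ep$ be a sign sequence. An integer $x$ is a \emph{wall} if $\ep_x\neq\ep_{x+1}$, in which case $\ep*x=\ep$. If $x$ is not a wall, then to \emph{flip at $x$} is to reverse both $\ep_x$ and $\ep_{x+1}$. This does not change $\ep*x$. Set
\[
\lt(x):=\max\{j\leq x:\ep_j=+\},\qquad \rt(x):=\min\{j\geq x:\ep_{j+1}=+\},
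\]
and $\lt(\infty):=\infty$. For either sign $\sigma$, direct calculation gives
\begin{align}
(\sigma,+,+)*21&=(\sigma,+,+)*121=(+,+,\sigma)*12,\label{id3}\\
(\sigma,+,+,+)*3121&=(+,+,\sigma,+)*1232.\label{id4}
\end{align}
Here the displayed signs start in position $1$; the identities may of course be translated. The common value in \eqref{id3} has the $2$-cycle $(1,3)$ and the sign $\sigma$ at $2$. In \eqref{id4} it is $(1,4)(2,3)$ if $\sigma=+$, and it is $(1,4)$ with signs $-,+$ at $2,3$ if $\sigma=-$. Using \eqref{id3} when $f=e+1$, we get
\begin{equation}\label{id2}
\ep*fe=\ep*efe\qquad\text{if $e<f$ and $\ep_{e+1}=\ep_{f+1}=+$.}
\end{equation}

\begin{lemma}\label{cut-lem}
If the involution of $\ep*a$ preserves $(-\infty,i]$, then every letter $i$ in $a$ acts on two fixed points with opposite signs.
\end{lemma}

\begin{proof}
Any other occurrence of $i$ leaves an involution with a descent at $i$, which cannot preserve $(-\infty,i]$. No later letter restores this property.
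\end{proof}

Suppose $\gamma$ has only positive fixed points outside $[m,n]$. By the lemma, every $(\ep,a)\in\cH(\gamma)$ has its minus signs in $[m,n]$ and its letters in $[m-1,n]$. Hence there are finitely many signed tableaux with clan $\gamma$.

\subsection{Primed involution words}\label{primed-sect}

Call $(\ep,a)$ \emph{reduced} if every letter of $a$ changes the clan on which it acts. A letter $i$ that changes a clan replaces its involution $z$ by the longer Demazure product $s_i\circ z\circ s_i$. The letters that change the clan therefore form an involution word \cite[\S2.1]{M}. All involution words for $z$ have the same length $\hat\ell(z)$. So a signed word whose clan has involution $z$ has length at least $\hat\ell(z)$, with equality exactly when it is reduced.

A \emph{primed involution word} is an involution word in which some of the letters that create $2$-cycles are primed. From a reduced element of $\cH(z)$ we obtain one by priming the letters that join two minus signs. Conversely, a primed involution word for $z$ determines $\ep$: undo its letters from right to left, restoring the signs indicated by the primes. We use this bijection to view $\iR(z)$ as a subset of $\cH(z)$.

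\subsection{Tableaux}\label{tab-sect}

A \emph{box} is a pair $(i,j)$ with $1\leq i\leq j$, lying in row $i$ and column $j$. We use French notation. The shifted diagram of a strict partition $\lambda$ consists of the boxes with $j<i+\lambda_i$, and a \emph{corner} is a box whose removal leaves a shifted diagram. A \emph{line} is a row or a column, ordered by increasing indices.

An \emph{increasing} tableau $T$ fills a shifted diagram with integers that strictly increase along each line. We put $T(b)=\infty$ for boxes outside the diagram, and letters equal to $\infty$ are always omitted from words. For $b=(i,j)$, let $T^+(b)$ be the least entry in the boxes $(i,j+1)$ and $(i+1,j)$, ignoring the second position if $i=j$. When a row $r$ is specified, we abbreviate
\begin{equation}\label{cdef}
c=T(r-1,r),\qquad d=T(r,r),\qquad e=T(r,r+1),\qquad f=T(r+1,r+1),
\end{equation}
with $c=-\infty$ if $r=1$.

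Let $R_i$ be row $i$ read in increasing order and $C_j$ be column $j$ read in decreasing order. Then $\row(T)=\cdots R_2R_1$ and $\col(T)=C_1C_2\cdots$. If $i<k$ and $j<l$ then the entries in $(i,j)$ and $(k,l)$ differ by at least two. Hence the two reading words are related by commutations, even after deleting any set of boxes.

A \emph{semistandard weak set-valued} shifted tableau fills a shifted diagram with finite nonempty multisets in $1'<1<2'<2<\cdots$. Each element of a box must be at most each element of the next box in either line. Each $k'$ may occur in at most one box per row, and each $k$ in at most one box per column. The tableau is \emph{set-valued} if the multisets are sets. There is no restriction on the diagonal. The weight is the product of $x_k$ over all occurrences of $k$ or $k'$. The generating functions of the weak set-valued and set-valued tableaux of shape $\lambda$ are $KQ_\lambda$ and $GQ_\lambda$, where we set the parameter $\beta$ of \cite{IN} equal to $1$.

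A set-valued tableau is \emph{standard} if, for some $n$, it contains exactly one copy of $k$ or $k'$ for each $k\in\{1,\dots,n\}$ and nothing else. An \emph{ending} of a shape consists of a corner, a choice of ``primed'' or ``unprimed,'' and a choice of ``new'' or ``old.'' The largest label of a standard tableau determines an ending, which is new if that label is alone in its box. The tableau is recovered from this ending and the tableau of smaller labels.

The \emph{rank} of a label or an ending in box $(i,j)$ is
\[
\rk:=j-i+\tfrac12\ \text{ if it is unprimed},\qquad \rk:=-(j-i+\tfrac12)\ \text{ if it is primed}.
\]
For standard $Q$, let $\Des(Q)$ be the set of $k$ such that the $k$th label has greater rank than the next one. This agrees with the definition in \cite[\S3.2]{M} when every box has one label. For a word, $\Des(a):=\{k:a_k>a_{k+1}\}$.

\section{Orthogonal Hecke insertion}\label{main-sect}

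We define the algorithm in Section~\ref{def-sect} and pass to factorized words in Section~\ref{ss-sect}. Section~\ref{app-sect} treats vexillary involutions and products.

\subsection{The standard case}\label{def-sect}

The algorithm has two ingredients. The first is a bumping process, in which the signs matter only on the diagonal. To \emph{send} a letter $x$ to a line is to make it arrive at the first box of that line with entry at least $x$.

\begin{definition}\label{bump-def}
To \emph{bump} an integer $u$ into a signed tableau $(\ep,T)$, send $u$ to row $1$. When a letter $x$ arrives at an off-diagonal box $b$, apply the following rule.
\begin{itemize}
\item[(B)] Let $y=T(b)$ if $T(b)>x$, and $y=T^+(b)$ if $T(b)=x$. Write $x$ in $b$. Stop if $y=\infty$. Otherwise send $y$ to the next row or the next column, according as $x$ was sent to a row or a column.
\end{itemize}
When $x$ arrives at $(r,r)$, let $h\in\{d,e\}$ be the first entry of row $r$ greater than $\rt(x)$, possibly $\infty$. Then apply one of the following rules.
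\begin{itemize}
\item[(D$+$)] Suppose $\ep_{x+1}=+$. Write $x$ in $(r,r)$, and stop if $h=\infty$.

If $\ep_{h+1}=+$, send $h$ to column $r+1$, first interchanging $\ep_x$ and $\ep_{x+2}$ if $h=x+1$.

If $\ep_{h+1}=-$, let $\lt(h)$ arrive at $(r+1,r+1)$. We call this step a \emph{skip}.

\item[(D$-$)] Suppose $\ep_{x+1}=-$. If $\ep_x=+$, set $k=\rt(x)$; otherwise set $k=x$ and flip at $x$. Write $k$ in $(r,r)$, and stop if $h=\infty$.

Otherwise set $y=\lt(h)$. Flip at $h$ if $\ep_h=\ep_{h+1}=+$ and $h\geq k+2$. Send $y$ to column $r+1$.
\end{itemize}
The output is the resulting signed tableau and an ending in the last box visited. The ending is new if this box was empty. It is primed if the process stopped in (D$-$) or after a letter was sent to a column.
\end{definition}

We call the sequence of steps a \emph{path}. A diagonal step other than a skip is a \emph{turn}. A skip has $x=d$ and $h=e$ by \eqref{adm}, and is always followed by (D$-$). We will see that a letter sent to a column never arrives on the diagonal, so a path turns at most once.

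\begin{proposition}\label{bump-prop}
Bumping is a bijection from pairs $(P_0,u)$ of a signed tableau and an integer to pairs $(P,t)$ of a signed tableau and an ending of its shape. It satisfies $\clan(P)=\clan(P_0)*u$. The letter $u$ corresponding to $(P,t)$ does not depend on whether $t$ is new or old.
\end{proposition}

Iterated bumping is therefore already a bijection, but it does not preserve descents. The second ingredient repairs this. Fix a signed tableau $P=(\ep,T)$, an ending $t$ of its shape, and an integer $u$. The \emph{old path} is the path with output $(P,t)$, and the \emph{new path} is the path that bumps $u$ into $P$.

\begin{definition}\label{ex-def}
Suppose the new path arrives at $(r,r)$ with a letter $x$ satisfying $\ep_{x+1}=-$. Put $p=\rt(x)$, and suppose the old path sends a letter $w\geq p+2$ to column $r+1$. Then $P$ is \emph{defective} for $(t,u)$ if, in the notation \eqref{cdef}, one of the following holds:
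\begin{enumerate}
\item[(I)] $d=p$ and $\ep_{w+1}=+$, and either $\ep_w=+$ or $w<e$;
\item[(II)] $d=\rt(w)$ and $\ep_w=-$;
\item[(III)] $d=p$ and $\ep_w=\ep_{w+1}=-$ and $\rt(w)\geq e$.
\end{enumerate}
The \emph{exchange} $E_{t,u}(P)$ is formed as follows. In type (I), flip at $w$ if $\ep_w=+$, and then replace $d$ by $\rt(w)$ if this number is less than $e$. In types (II) and (III), replace $d$ by $p$, and flip at $w$ if $\ep_{w+1}=-$. In all other circumstances $P$ is not defective and $E_{t,u}(P):=P$.
\end{definition}

\begin{definition}\label{ins-def}
Let $(\ep,a_1\cdots a_n)$ be a signed word, and let $P_0=(\ep,\emptyset)$. Bump $a_1$ into $P_0$ to obtain $(P_1,t_1)$. For $k\geq2$, bump $a_k$ into $E_{t_{k-1},a_k}(P_{k-1})$ to obtain $(P_k,t_k)$. Set $\PH(\ep,a):=P_n$. Form $\QH(\ep,a)$ by placing $k$ in the box of $t_k$, with a prime if $t_k$ is primed.
\end{definition}

Here the old path is simply the path of the preceding letter, so no reverse computation is needed.

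\begin{example}
We display a signed tableau with the positions of its minus signs as a subscript. Let $\ep$ have minus signs at $1,2$, and let $a=4201$, so that $\ep*a=(1,2)(4,5)$. Then
\[
P_1=\tab{4}_{\,12},\qquad P_2=\tab{2&4}_{\,12},\qquad P_3=\tab{2&3&4}_{\,1245},\qquad P_4=\tab{1&3&4}_{\,45},
\]
and $\QH(\ep,a)=\tab{1&2'&3'4'}$. Before the third step, $P_2$ is defective of type (I) with $p=2$ and $w=4$, so we flip at $4$. Without this exchange $3'$ would share a box with $2'$, and the descent $2>0$ would be lost.

If instead the minus signs are at $4,5$ and $a=141$, then the last letter makes a skip, and
\[
\PH(\ep,a)=\tab{\none&5\\1&4}_{\,45},\qquad \QH(\ep,a)=\tab{\none&3'\\1&2}.
\]
\end{example}

\begin{theorem}\label{std-thm}
For each clan $\gamma$, the map $(\PH,\QH)$ is a bijection from $\cH(\gamma)$ to the pairs $(P,Q)$ of equal shape in which $P$ is a signed tableau with clan $\gamma$ and $Q$ is a standard set-valued shifted tableau. Moreover $\Des(\QH(\ep,a))=\Des(a)$.
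\end{theorem}

Proposition~\ref{bump-prop} and Theorem~\ref{std-thm} are proved in Section~\ref{proof-sect}. We first derive their consequences.

\subsection{The semistandard case}\label{ss-sect}

A \emph{factorization} of $(\ep,a)$ is an expression $a=a^1a^2\cdots$ as a concatenation of possibly empty words. Its weight is $\prod_kx_k^{\ell(a^k)}$, where $\ell$ denotes length. Let $K_\gamma$ and $G_\gamma$ be the generating functions for factorizations of elements of $\cH(\gamma)$ whose factors are weakly increasing and strictly decreasing, respectively.

Given a weakly increasing factorization, replace each label of $\QH(\ep,a)$ by the index of the factor containing the corresponding letter, keeping its prime. Given a strictly decreasing factorization, do the same after reversing the primes on all labels.

\begin{theorem}\label{ss-thm}
Together with $\PH$, these constructions are weight-preserving bijections from the weakly increasing (respectively, strictly decreasing) factorizations of elements of $\cH(\gamma)$ to the pairs $(P,Q)$ of equal shape in which $P$ is a signed tableau with clan $\gamma$ and $Q$ is semistandard weak set-valued (respectively, set-valued). Hence
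\[
K_\gamma=\sum_{\clan(P)=\gamma}KQ_{\sh(P)}\qquad\text{and}\qquad G_\gamma=\sum_{\clan(P)=\gamma}GQ_{\sh(P)}.
\]
\end{theorem}

\begin{proof}
Standardize a weak set-valued tableau by numbering its labels $1'$ and $1$ in order of weakly increasing rank, then its labels $2'$ and $2$, and so on, keeping the primes. Equal labels of equal rank lie in the same box, so this is well defined. It identifies semistandard tableaux with standard tableaux whose labels are divided into consecutive, possibly empty blocks of weakly increasing rank. The set-valued tableaux correspond to blocks of strictly increasing rank. Reversing all primes negates all ranks, so both claims follow from Theorem~\ref{std-thm}.
\end{proof}

\subsection{Application to $K$-theoretic Schur $Q$-functions}\label{app-sect}

The lowest degree part of $K_z$ is the generating function $Q_z$ for increasing factorizations of $\iR(z)$. If $z$ is vexillary, then $Q_z$ is the Schur $Q$-function indexed by the \emph{involution shape} of $z$ \cite[Cor.~4.42 and Thm.~4.67]{HMP}. Every strict partition $\lambda$ is the involution shape of a $132$-avoiding involution $z_\lambda$; see \cite[\S3.3]{M}.

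\begin{lemma}\label{ascent-lem}
If $y\in S_n$ is a vexillary involution containing the pattern $132$, then there is $1\leq i<n$ such that $y(i)<y(i+1)$ and $s_iys_i\neq y$ is vexillary.
\end{lemma}

\begin{proof}
Let $D_a=\{b:b<y(a),\ a<y(b)\}$, so that $b\in D_a$ if and only if $a\in D_b$. These are the rows of the Rothe diagram. A permutation is vexillary exactly when these rows are totally ordered by inclusion, and avoids $132$ exactly when their sizes weakly decrease \cite[Ch.~I]{Mac}.

Take $i$ maximal with $|D_i|<|D_{i+1}|$, and put $j=i+1$ and $m=y(i)$. Then $m<y(j)$, $m\notin D_j$, and $D_i=D_j\cap(-\infty,m)$. Thus $D_j$ has an element greater than $m$, and $y(j)\geq m+2$. In particular $s_iys_i\neq y$. After interchanging the indices $i$ and $j$, the diagram of $s_iys_i$ is that of $y$ with $(j,m)$ and $(m,j)$ added.

If $D_a\not\subseteq D_j$, then $a<i$ and $D_a\supseteq D_j$. This gives $y(a)>m$, so $D_a\supseteq D_j\cup\{m\}$. If $D_b\not\subseteq D_m$, choose $a\in D_b\setminus D_m$. Then $m\notin D_a$, so $b\in D_a\subseteq D_j$, and hence $D_b\supseteq D_m\cup\{j\}$.

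The enlarged rows are therefore still totally ordered, provided $D_j\neq D_m$. Equality would give $m\notin D_m$ and $j\notin D_j$, that is, $i\leq m$ and $y(j)\leq j$. This contradicts $y(j)\geq m+2$.
\end{proof}

\begin{theorem}\label{vex-thm}
If $z\in I_\ZZ$ is vexillary with involution shape $\lambda$, then exactly one signed tableau has clan $z$, and its shape is $\lambda$. Thus $K_z=KQ_\lambda$ and $G_z=GQ_\lambda$.
\end{theorem}

\begin{proof}
The lowest degree part of Theorem~\ref{ss-thm} shows that exactly one such tableau has $\hat\ell(z)$ boxes, and that its shape is $\lambda$. We must exclude larger tableaux.

First suppose that $z$ fixes all integers less than $k$ and that $z(k),z(k+1),\dots$ avoids $132$. We use induction on the number of $2$-cycles, the case $z=1$ following from Lemma~\ref{cut-lem}. If $z\neq1$, then $q:=z(k)>k$ and all descents of $z$ are less than $q$.

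Let $(\ep,T)$ have clan $z$. The entry $d=T(1,1)$ is the only letter of $\row(T)$ that involves position $d$, and all earlier letters are at least $d+2$. If $\ep_d=-$, this sign would survive in $z$. So $d$ creates a $2$-cycle, and $d=k$. The initial run $k,k+1,\dots$ of $R_1$ moves the right endpoint of this cycle one step at a time, and later letters do not touch it. The run therefore ends at $q-1$. Since $z$ has no minus signs, the last letter of $R_1$ is a descent of $z$. Hence $R_1=k(k+1)\cdots(q-1)$.

Undoing these letters deletes the cycle $(k,q)$, moves positions $k+1,\dots,q-1$ one step right, and leaves positive fixed points at $k$ and $k+1$. The result avoids $132$ from position $k+2$ onward. By induction, $\ep$ and the remaining rows are unique.

For the general case, translate into $S_n$ and use downward induction on length. By Lemma~\ref{ascent-lem}, it suffices to deduce the theorem for a vexillary $y$ from the theorem for $z=y*i=s_iys_i\neq y$. Let $P$ be the unique signed tableau with clan $z$. The only clans $\gamma$ with $\gamma*i=z$ are $y$ and $z$. By Proposition~\ref{bump-prop}, the signed tableaux with one of these clans correspond to the endings $t$ for which $(P,t)$ arises from the letter $i$. The new endings among these correspond to tableaux with $\hat\ell(y)$ boxes, so there is exactly one. There is then exactly one old ending, and it must correspond to $P$ itself. Hence only one signed tableau has clan $y$.
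\end{proof}

For $y\in S_m$ and $z\in S_n$, let $y\times1\times z\in S_{m+1+n}$ be their direct sum with one fixed point in between.

\begin{corollary}\label{prod-cor}
For strict partitions $\lambda$ and $\mu$, orthogonal Hecke insertion gives a weight-preserving bijection from pairs of semistandard set-valued shifted tableaux of shapes $\lambda$ and $\mu$ to pairs $(P,Q)$ of equal shape, where $P$ is a signed tableau with clan $z_\lambda\times1\times z_\mu$ and $Q$ is semistandard set-valued. In particular,
\[
GQ_\lambda\,GQ_\mu=\sum_{\clan(P)=z_\lambda\times1\times z_\mu}GQ_{\sh(P)}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{cut-lem}, the letters $m$ and $m+1$ act trivially in every element of $\cH(y\times1\times z)$, and $m+1$ is a positive fixed point throughout. The letters at most $m$ and the letters greater than $m$ thus act independently. So $\cH(y\times1\times z)$ consists of the shuffles of an element of $\cH(y)$ with a translated element of $\cH(z)$, the two sets of minus signs being combined. A strictly decreasing factorization of such a shuffle is the same as a pair of strictly decreasing factorizations. Apply Theorems~\ref{ss-thm} and \ref{vex-thm}.
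\end{proof}

\begin{example}\label{prod-ex}
The signed tableaux with clan $(1,2)(4,5)$ are
\[
\tab{1&4}_{\,\varnothing},\qquad\tab{1&4}_{\,45},\qquad\tab{1&3&4}_{\,45},\qquad\tab{\none&5\\1&4}_{\,45},\qquad\tab{\none&5\\1&3&4}_{\,45}.
\]
Thus $GQ_1^2=2GQ_2+GQ_3+GQ_{21}+GQ_{31}$. The separating fixed point is needed, since $G_{(1,2)(3,4)}=2GQ_2+GQ_{21}$.
\end{example}

\section{Proof of the main theorem}\label{proof-sect}

We show that bumping is reversible in Section~\ref{rev-sect} and that it respects clans in Section~\ref{inv-sect}. Section~\ref{path-sect} proves that it gives the wrong descent precisely on the defective tableaux. Section~\ref{end-sect} shows that the exchange cancels these errors in pairs.

\subsection{Reversing the steps}\label{rev-sect}

As in \cite{MSp}, we break the process into invertible transitions between states.

An \emph{ordinary arrival} consists of a signed tableau, a box $b$, a direction (row or column), and an integer $x\leq T(b)$ that exceeds the entries immediately below and to the left of $b$. The direction must be ``row'' if $b$ is diagonal. A \emph{skip arrival} at $(r,r)$ is a signed tableau in which $c$ is finite and $\ep_{c+1}=-$, together with the letter $x=\lt(c)$.

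A \emph{departure} consists of a signed tableau, a box $b$, and $y\in\ZZ\cup\{\infty\}$ with $T(b)<y\leq T^+(b)$. If $y$ is finite it also has a direction, which must be ``column'' if $b$ is diagonal. If $y=\infty$ it has an ending at $b$ instead.

Sending $y$ to the next line turns a finite departure into an ordinary arrival. Indeed, since $y\leq T^+(b)$, the letter arrives no later than the neighbor of $b$ in that line, so the adjacent entry in the previous line is at most $T(b)$. In a column, this arrival is off the diagonal. The step is a bijection onto the ordinary arrivals other than the initial ones in row $1$: one recovers $b$ as the last box of the previous line with entry less than $y$.

Rule (B) is a bijection from arrivals at an off-diagonal box $b$ to departures from $b$. To invert it, take $x=T(b)$, and write $y$ in $b$ if $y<T^+(b)$ or if the departure is a new ending.

Define the \emph{sign} of a departure from $(r,r)$ to be
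\begin{equation}\label{sign}
\ep_d\ \text{ if }y=d+1,\qquad\qquad \ep_{y+1}\ \text{ if }d+2\leq y<\infty.
\end{equation}
If $y=\infty$, the sign is $+$ for an unprimed ending and $-$ for a primed one.

\begin{lemma}\label{diag-lem}
Rule (D$+$) is a bijection from the arrivals at $(r,r)$ with $\ep_{x+1}=+$ to the departures of sign $+$ together with the skip arrivals at $(r+1,r+1)$. Rule (D$-$) is a bijection from the other arrivals at $(r,r)$ to the departures of sign $-$. In terms of the output, the arriving letter is $d$ in the first case and $\lt(d)$ in the second.
\end{lemma}

\begin{proof}
The rules, and the inverses given below, change signs only in positions greater than $c$ and at most $e+1$. So they preserve \eqref{adm} for the other diagonal entries.

A skip changes nothing and is clearly invertible. Every other output of (D$+$) has sign $+$. To invert a finite departure of sign $+$, take $x=d$, interchange $\ep_x$ and $\ep_{x+2}$ if $y=x+1$, and write $y$ in $(r,r)$ if $y<e$. At that point $\ep_{y+1}=+$, as required. To invert an unprimed ending, take $x=d$ and empty the box if the ending is new.

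The first half of (D$-$) is a bijection from pairs $(\ep,x)$ with $\ep_{x+1}=-$ to pairs $(\ep',k)$ with $\ep'_{k+1}=+$. Its inverse takes $x=\lt(k)$, and then flips at $k$ if $\ep'_k=+$. We have $k>c$ exactly when $x>c$ or $x$ is the letter of a skip arrival. Also $k\leq p\leq d$, where $p=\rt(x)$.

If $h$ is finite then $p<y\leq h$, because $\ep_{p+1}=+$. In particular,
\begin{equation}\label{apart}
\text{$k$ is a wall of $\ep'$}\qquad\text{or}\qquad y\geq k+2.
\end{equation}
If $y=k+1$, the departure has sign $-$ by \eqref{apart}. If $y\geq k+2$, then $\ep'_{y+1}=-$ unless we flip at $h=y$, so again the sign is $-$.

Conversely, take a finite departure of sign $-$ with diagonal entry $k$. If $\ep_y=-$, then $y\geq k+2$ and $\ep_{y+1}=-$; flip at $y$ and put $h=y$. Otherwise put $h=\min\{\rt(y),e\}$. These choices are forced, because $h<e$ requires $\ep_{h+1}=+$. Next recover $x$ by inverting the first half. Position $y$ now has sign $+$, since a flip at $k$ occurs only when $y\geq k+2$. Hence $\rt(x)<y\leq h$. Write $h$ in $(r,r)$ if $h<e$, and write $\rt(x)$ there if $h=e$. This is an arrival, and (D$-$) takes it back to the given departure. For a primed ending, recover $x$ in the same way and write $\infty$ or $\rt(x)$ according as the ending is new or old.
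\end{proof}

The row or column index increases at every step, and a path stops on reaching an empty box. Paths can thus be followed uniquely, in finitely many steps, in both directions. This proves the bijectivity in Proposition~\ref{bump-prop}.

\subsection{Invariance of the clan}\label{inv-sect}

The \emph{word} of an arrival in row $i$ is $\row(T)$ with $x$ placed just after $R_i$. For an arrival in column $j$ it is $\col(T)$ with $x$ placed just before $C_j$. At the end of a path we use $\row(T)\equiv\col(T)$.

\begin{lemma}\label{clan-lem}
The clan obtained by applying this word to the current sign sequence is constant along a path. A step of type (B) changes the word only by $\equiv$, within the part formed by the traveling letter and the current and next lines.
\end{lemma}

\begin{proof}
Consider (B) in row $i$, and let $R_i'$ be the resulting row. We claim that $R_{i+1}R_i\,x\equiv R_{i+1}\,y\,R_i'$. If $T(b)>x$, this follows by commutations. If $T(b)=x$ and the next entry of the row is $x+1$, it takes one braid relation as well. In the remaining case $R_ix\equiv R_i=R_i'$, and we must absorb $y$ if it is finite. If $y$ is the entry to the right of $b$, then $yR_i\equiv R_i$. If $y$ is smaller than that entry, then $y$ lies in $R_{i+1}$ and $y+1$ does not, so $R_{i+1}y\equiv R_{i+1}$. For columns, read the same argument backwards.

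Now let $x$ arrive at $(r,r)$. Let $\omega$ be $\row(T)$ with the three boxes holding $d,e,f$ deleted. By commutations, the word of the arrival becomes $f\,d\,e\,x\,\omega$. The word after a skip becomes $f\,y\,d\,e\,\omega$ with $y=\lt(e)$. The word after a turn that writes $k$ and sends $y$ becomes $k\,y\,f\,e\,\omega$; here we use $c<k<y\leq e$. It suffices to compare the actions of these prefixes. Note that \eqref{id2} is trivially true when $f=\infty$.

\emph{A skip.} Here $x=d$. If $e=d+1$, then $y=e$ and we use the braid relation. Otherwise $ded\equiv de$. The wall $y$ acts trivially on $\ep*f$, because either $f\geq y+2$, or $f=y+1$ is itself a wall.

\emph{A turn by (D$+$).} If $h=\infty$ the claim is immediate. If $h=d$, we need only compare $d\,x$ with $x\,d$. These letters commute unless $d=x+1$, when \eqref{id3} applies. Suppose $h=e$, so that $x=d$ and $\ep_{e+1}=+$. We must compare $f\,d\,e\,d$ with $d\,e\,f\,e$. Use \eqref{id2} if $e\geq d+2$, use \eqref{id3} if $e=d+1$ and $f>d+2$, and use \eqref{id4} if $e=d+1$ and $f=d+2$.

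\emph{A turn by (D$-$).} Let $\ep'$ and $\ep''$ be the signs after the two halves of the rule. We have $\ep*x=\ep'*k$. By \eqref{apart}, any wall of $\ep'$ that is at least $y$ acts trivially on $\ep'*k$.

If $d>\rt(x)$, then $d\geq x+2$, so $\ep*dx=\ep'*kd$. We check that this equals $\ep''*ky$ when $d$ is finite. If $d$ is a wall then so is $y$, and both act trivially. Otherwise $y=d$, and a flip at $d$ occurs only when $d$ commutes with $k$. The letters $f$ and $e$ commute with $x$ and can be applied afterwards.

If $d=\rt(x)$, then $d$ is a wall of $\ep$, so $\ep*fdex=\ep'*kfe$. We check that this equals $\ep''*kyfe$ when $e$ is finite. Unless $\ep'_e=\ep'_{e+1}=+$, there is no flip and $y$ is a wall, which acts trivially. In the remaining case $y=e$. Either $k$ commutes with $e$ and $f$, or $k$ is a wall and there is no flip. In both situations the claim follows from \eqref{id2}.
\end{proof}

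This proves the second assertion of Proposition~\ref{bump-prop}.

\subsection{Comparing consecutive paths}\label{path-sect}

Fix $P=(\ep,T)$, $t$, and $u$ as in Definition~\ref{ex-def}. Let $u_0$ be the first letter of the old path and $t'$ the ending of the new path. In this subsection all entries and signs refer to $P$.

Letters strictly increase along a path. Once a step has passed on a letter $w$, later steps only replace entries at least $w$ by entries at least $w$. So if a step of the old path receives $v$ and passes on $w$, where $w=\infty$ at the last step, then:
\begin{itemize}
\item at an off-diagonal box $q$, we have $v=T(q)<w\leq T^+(q)$;
\item at a turn, $d<w\leq e$, and $v$ is $d$ or $\lt(d)$ according as the departure has sign $+$ or $-$;
\item at a skip, $v=d$, $\ep_{e+1}=-$, and $w=\lt(e)$.
\end{itemize}
For the last item, note that the turn after a skip writes an entry greater than $e$ and changes no sign in positions up to $e+2$. These statements determine the letters of the old path, in reverse order, from $P$ and the box and prime of $t$. This completes the proof of Proposition~\ref{bump-prop}.

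The steps of the new path can also be computed from the entries of $P$. This is clear up to and including the turn. After the turn, any box of a column still to be visited that was changed earlier has both its former and its present entry less than the traveling letter.

Give a visit to an off-diagonal box the rank of an unprimed or primed label there, according as the visit is in a row or a column. A path that continues after such a visit ends with strictly smaller rank. A path ends with rank at least $\frac32$ if it never turns, at most $\frac12$ if it turns, and at most $-\frac32$ if it enters a column.

\begin{lemma}\label{par-lem}
Suppose both paths apply (B) in the same line, the old one receiving $v$ and passing on $w$, and the new one receiving $x$ and passing on $y$. Then $v\leq x$ if and only if $w\leq y$. If the line is a column, or if either path stops there, then these conditions are equivalent to $\rk(t)\leq\rk(t')$.
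\end{lemma}

\begin{proof}
Let $q$ and $b$ be the boxes visited by the old and new paths. If $v<x$, then $b$ comes after $q$ and $y\geq T(b)\geq T^+(q)\geq w$. If $v=x$, then $b=q$ and $y=T^+(q)\geq w$. If $v>x$, then $b$ comes weakly before $q$ and $y\leq v<w$.

Ranks of visits increase along a line. Suppose one of the paths stops. If $v\leq x$, then the new path stops, so $\rk(t)\leq\rk(t')$. If $v>x$, then only the old path stops, so $\rk(t')<\rk(t)$. For a column, repeat the first assertion until a path stops.
\end{proof}

\begin{proposition}\label{des-prop}
If $P$ is not defective, then $u_0\leq u$ if and only if $\rk(t)\leq\rk(t')$. In type (I), $u_0>u$ and $\rk(t)\leq\rk(t')$. In types (II) and (III), $u_0\leq u$ and $\rk(t)>\rk(t')$.
\end{proposition}

\begin{proof}
Suppose both paths pass from a row to the next, with letters $v,w$ and $x,y$ as above. We claim that $v\leq x$ if and only if $w\leq y$. If neither path skips, this is Lemma~\ref{par-lem}. If both skip, then $v=x$ and $w=y$. If only the old path skips, then $v=d<x$ and $w\leq e\leq y$. If only the new path skips, then $x=d<v$ and $y\leq e<w$.

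Let $s$ be the last row that both paths reach before entering any column, and let $v,x$ be their letters on arrival there. Then $u_0\leq u$ if and only if $v\leq x$.

\emph{Case 1: neither path turns in row $s$.} One of them stops at an off-diagonal box. If the other also applies (B), use Lemma~\ref{par-lem}. If the other skips, then it has both the smaller letter and the smaller final rank. So the desired equivalence holds.

\emph{Case 2: only the new path turns in row $s$.} Then $x<v$. Indeed, if the old path skips, then $x=v$ would make the new path skip too. We show that $\rk(t')<\rk(t)$. This is clear if the old path never turns. Suppose it turns in row $r>s$. The new path leaves each column $j$ with $s<j\leq r$ carrying a letter at most $T(j,j)$, so it enters column $r+1$ with a letter at most $T(r,r)$. The old path either stops at $(r,r)$ or enters that column with a letter greater than $T(r,r)$. In the first situation the inequality is clear, and in the second it follows from Lemma~\ref{par-lem}.

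\emph{Case 3: only the old path turns in row $s$.} Then $v\leq x$. If the new path never turns, then $\rk(t)\leq\rk(t')$. Suppose it turns in row $r>s$. From now on let $x$ denote its letter there, and use \eqref{cdef} for row $r$. Since $c$ is finite, the old path reaches column $r$, and it leaves that column with a letter $w\leq d$. If the new path stops at $(r,r)$, then $\rk(t)<\rk(t')$. Otherwise $d$ is finite and the two paths send letters $w$ and $y$ to column $r+1$. By Lemma~\ref{par-lem}, the equivalence fails exactly when $y<w$.

By inspection of the rules, $y\geq d$ unless (D$-$) applies with $p=\rt(x)<d$, in which case $y=\lt(d)>p$. Failure therefore means that $\ep_{x+1}=-$ and $p<\lt(d)<w\leq d$. As $\ep_{d+1}=+$, these inequalities say that $w\geq p+2$, $\ep_w=-$, and $d=\rt(w)$. This is type (II).

\emph{Case 4: both paths turn in row $r=s$.} Let them pass on $w$ and $y$. We have $\lt(d)\leq v\leq d<w\leq e$.

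If $x<\lt(d)$, then $x<v$ and $y\leq d<w$, so $\rk(t')<\rk(t)$. If $x=d$, then $v\leq x$. Either $e$ is finite and $w\leq e=y$, or the new path stops with rank $\frac12$. In both situations $\rk(t)\leq\rk(t')$.

It remains to treat $\lt(d)\leq x<d$. Here (D$-$) applies, $d=p=\rt(x)$ is a wall, and $y=\lt(e)$. We have $v\leq x$ exactly when the old departure has sign $-$. If $w=\infty$, then $\rk(t')=-\frac12$ and the equivalence holds. If $w$ is finite, then $\rk(t)\leq\rk(t')$ exactly when $w\leq\lt(e)$. For $w=d+1$ this inequality holds and the sign \eqref{sign} is $-$, so there is no failure. For $w\geq d+2$ there are two ways to fail:
\[
\ep_{w+1}=+\ \text{ and }\ w\leq\lt(e),\qquad\text{or}\qquad \ep_{w+1}=-\ \text{ and }\ w>\lt(e).
\]
These are types (I) and (III), with the inequalities stated in the proposition.

Conversely, every defective tableau occurs in this list. The old path of a defective tableau turns in a row at most $r$, and it turns in row $r$ exactly when $w>d$. So type (II) falls under Case 3, and types (I) and (III) under the last part of Case 4.
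\end{proof}

\subsection{The exchange and the proof of Theorem~\ref{std-thm}}\label{end-sect}

\begin{lemma}\label{ex-lem}
For fixed $t$ and $u$, the map $E_{t,u}$ is an involution on the signed tableaux of the given shape. It preserves clans, and it interchanges type (I) with the union of types (II) and (III).
\end{lemma}

\begin{proof}
Let $P$ be defective, with $r,x,p,w$ as in Definition~\ref{ex-def}. We have $c<p$, since either $x\geq c$ or $x$ comes from a skip. Also $p+2\leq w\leq e$. The entry placed in $(r,r)$ therefore lies strictly between $c$ and $e$, and it satisfies \eqref{adm}. A flip at $w$ does not affect \eqref{adm} for other diagonal entries. So $\tilde P=E_{t,u}(P)$ is a signed tableau.

The data $r,x,p,w$ are the same for $\tilde P$. The part of the old path in columns beyond $r$ is determined by $t$ and the entries in those columns, so $w$ is unchanged. Before reaching $(r,r)$, the new path consults signs only in positions up to $c+1\leq p$. It consults $d$ only in computing $T^+(r-1,r)$ as the value of $x$. Since $x<p$ and both versions of $d$ are at least $p$, this value is unchanged. The signs up to position $p+1$ are unchanged as well, and so is $p$.

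Now compare the conditions. Type (I) with $(\ep_w,\ep_{w+1})=(-,+)$ is interchanged with type (II) with the same signs, in which $d=w$. Type (I) with signs $(+,+)$ is interchanged with the defective tableaux with signs $(-,-)$. The latter have type (II) if $\rt(w)<e$ and type (III) otherwise. Thus $E_{t,u}$ is an involution.

In both $P$ and $\tilde P$ the entry in $(r,r)$ is a wall, and it commutes to the front of the column word. So we may delete it when computing the clan, which leaves the same word $\omega$ in both cases. By Lemma~\ref{clan-lem}, applied to the old path from column $r+1$ onward, $C_{r+1}C_{r+2}\cdots$ is $\equiv$-equivalent to a word beginning with $w$. The earlier letters of $\omega$ are at most $c<w-1$. Hence $\omega$ is also equivalent to a word beginning with $w$, and a flip at $w$ does not change $\ep*\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{std-thm}]
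We show by induction on $n$ that insertion is a clan-preserving bijection from all signed words of length $n$ to all pairs $(P,Q)$ of equal shape in which $Q$ has $n$ labels. The case $n=0$ is trivial. Take a triple $(P,Q,u)$ with $u\in\ZZ$. If $n>0$, then $Q$ determines the last ending $t$, and replacing $P$ by $E_{t,u}(P)$ permutes these triples by Lemma~\ref{ex-lem}. By Proposition~\ref{bump-prop}, bumping $u$ and recording the ending then maps the triples bijectively to the pairs with $n+1$ labels, changing $\clan(P)$ to $\clan(P)*u$. This completes the induction.

For descents, apply Proposition~\ref{des-prop} to $(P_k,t_k,a_{k+1})$, for which $u_0=a_k$. If $P_k$ is not defective, then $a_k>a_{k+1}$ exactly when $\rk(t_k)>\rk(t_{k+1})$. If $P_k$ has type (I), then $a_k>a_{k+1}$. We bump into a tableau of type (II) or (III), so $\rk(t_k)>\rk(t_{k+1})$. If $P_k$ has type (II) or (III), then $a_k\leq a_{k+1}$. We bump into a tableau of type (I), so $\rk(t_k)\leq\rk(t_{k+1})$.
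\end{proof}

\section{Related insertion algorithms}\label{other-sect}

We now prove Theorem~\ref{intro1}(c) and describe one variant of the algorithm. We repeatedly use the fact that a defective tableau has a wall on its diagonal.

\subsection{Orthogonal Edelman--Greene insertion}

\begin{proposition}\label{eg-prop}
On $\iR(z)\subseteq\cH(z)$, the map $(\PH,\QH)$ is the insertion of \cite[Defs.~3.1 and 3.3]{M}, once the entries of $\PH$ are primed according to its row reading word.
\end{proposition}

\begin{proof}
Bumping preserves the clan and never lengthens the word of a state, so all of these words are reduced. A diagonal entry commutes to the front of the reading word and so cannot be a wall. Hence no exchange occurs.

Prime the letters of each state as in Section~\ref{primed-sect}. Commuting letters keep their primes. If a factor $iji$ with $|i-j|=1$ in a reduced signed word creates a $2$-cycle, then it does so with its first or last letter, and $jij$ joins the same two fixed points with its letter at the opposite end. So braid relations act on primes by $iji\leftrightarrow jij$ and $i'ji\leftrightarrow jij'$.

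It follows that (B) with $T(b)>x$ is rule (2a) or (3) of \cite[Def.~3.1]{M}. If $T(b)=x$, reducedness forces the next entry in the line to be $x+1$, and the braid relation gives rule (2c).

At $(r,r)$ there are three possibilities.
\begin{itemize}
\item If $x\leq d-2$, then $x$ creates a $2$-cycle, and it is primed exactly when (D$-$) applies. That rule moves the prime from $x$ to the displaced letter $d$, or to the recording tableau if $d=\infty$.
\item If $x=d-1$, then (D$+$) applies. The letters $d$ and $x$ are unprimed, and the interchange of signs keeps them so.
\item If $x=d$, reducedness of $f\,d\,e\,x$ forces $e=d+1$ and $f=d+2$, with plus signs at $d,\dots,d+3$. Nothing changes, and the unprimed letter $x+1$ is sent to the next column.
\end{itemize}
The first two possibilities give rules (2b) and (3), and the last gives rule (2c).\footnote{We read rule (2b) as it is applied in \cite[Ex.~3.2]{M}: the displaced diagonal entry is passed to the next column, with the prime of the incoming letter.} By the proof of Lemma~\ref{clan-lem}, the remaining letters act on the same clan before and after the step, so their primes do not change.
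\end{proof}

\subsection{Shifted Hecke insertion}

Shifted Hecke insertion \cite{PP}, as presented in \cite[\S2]{HKPWZZ}, passes on the first entry strictly greater than the inserted letter, and declines any placement that would make the tableau non-increasing.

\begin{proposition}\label{pp-prop}
If $\ep$ has no minus signs, then $(\PH,\QH)$ is shifted Hecke insertion.
\end{proposition}

\begin{proof}
No minus sign is ever created, so there are no skips, exchanges, or uses of (D$-$). A step with $T(b)>x$ is the same in both algorithms.

Say that a step of shifted Hecke insertion is \emph{blocked at $b$} if it declines its placement and $b$ is the last box in the line with entry at most the inserted letter. Such a step passes on the entry $y_0$ following $b$. If there is none, it stops at the far end of the other line through $b$. We match it with our arrival at $b$ with $T(b)=x$.

Let $b$ be off the diagonal, and let $b'$ be its neighbor in the next line. If $y_0\leq T(b')$, both algorithms pass on $y_0$, or both stop at $b$. If $T(b')<y_0<\infty$, the next step of shifted Hecke insertion is blocked at $b'$, while ours arrives at $b'$ with the letter $T(b')$. If $T(b')<y_0=\infty$, our path follows the other line through $b$ to its end.

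If $b=(r,r)$ and $e=\infty$, both algorithms stop at $b$ with an unprimed label. If $e$ is finite, shifted Hecke insertion fails to place $e$ in row $r+1$. It then passes $f$ to column $r+2$, or stops with a primed label at the end of row $r$ if $f=\infty$. This is the effect of a column step blocked at $(r,r+1)$, which matches our next arrival.
\end{proof}

\subsection{A variant without memory}

Definition~\ref{ins-def} uses the preceding ending when it inserts a letter. This dependence can be removed, at the cost of a less direct rule.

\begin{proposition}
There is a map with all of the properties in Theorem~\ref{intro1} for which each insertion tableau and ending depend only on the preceding insertion tableau and the inserted letter.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the finite set of signed tableaux with a given shape and clan that have a wall on the diagonal, and fix a total order on it. Write $u_0(P,t)$ and $t'(P,u)$ for the quantities in Section~\ref{path-sect}. By Proposition~\ref{des-prop} and Lemma~\ref{ex-lem},
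\[
\#\{P\in\mathcal F:u_0(P,t)\leq u\}=\#\{P\in\mathcal F:\rk(t)\leq\rk(t'(P,u))\}
\]
for all $t$ and $u$. Choose permutations $\alpha_t$ and $\beta_u$ of $\mathcal F$ such that $u_0(\alpha_tP,t)$ weakly increases with $P$ and $\rk(t'(\beta_uP,u))$ weakly decreases with $P$. The conditions
\[
u_0(\alpha_tP,t)\leq u\qquad\text{and}\qquad\rk(t)\leq\rk(t'(\beta_uP,u))
\]
define initial segments of $\mathcal F$ of equal size, so they are equivalent.

Do this for every $\mathcal F$, and let $\alpha_t$ and $\beta_u$ fix the tableaux with no diagonal wall. To insert $u$, apply $\beta_u$, bump $u$, and apply $\alpha_t^{-1}$, where $t$ is the resulting ending. This step is bijective and respects clans, and the equivalence above shows that descents are preserved. It agrees with Definition~\ref{ins-def} whenever no diagonal walls occur.
\end{proof}

\end{document}
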